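\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\qs}{q_{\rm sol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniform long time asymptotic behavior and a Painlev\'e phase front for the derivative Schr\"odinger equation with nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time behavior, uniformly on the whole line, of solutions of
\[
iq_t+q_{xx}-i(|q|^2q)_x=0,\qquad \lim_{x\to\pm\infty}q=q_\pm,\quad |q_\pm|=1 .
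\]
If $q_+\ne-q_-$, the solution is a modulated $N$-soliton multiplied by a self-similar phase front, with error $\cO(t^{-1/3+\delta})$ for every $\delta>0$. The front has size one and width $t^{1/3}$. It is the integral of a Painlev\'e II transcendent determined by $q_+/q_-$. The exponent $1/3$ is optimal. Inside the solitonic region $-3<x/t<-1$ the error is smaller than any power of $t$. Multiple eigenvalues and spectral singularities of finite order are allowed, so smooth exponentially localized data need no spectral assumption.

\noindent{\bf AMS:} 35Q55; 35Q15; 37K15; 35B40.
\end{abstract}

\tableofcontents

\section{Introduction}

The nonlinear steepest descent method of Deift and Zhou \cite{DZ} obtains long time asymptotics for integrable equations from oscillatory Riemann--Hilbert (RH) problems. Its $\bar\partial$ version \cite{MM,DM} has given soliton resolution in space-time cones for the focusing NLS equation \cite{BJM}, the defocusing NLS equation with finite density data \cite{CJ}, and the derivative NLS (DNLS) equation with decaying data \cite{JLPS}. Spectral singularities are usually excluded; see \cite{Kam} for their effect on focusing NLS. At the edges of the solitonic cone of defocusing NLS, Wang and Fan \cite{WF} found a Painlev\'e II correction of size $t^{-1/3}$. See \cite{ZGLL,LF} for related equations.

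We consider the Cauchy problem
\begin{equation}\label{DNLS}
iq_t+q_{xx}-i(|q|^2q)_x=0,\qquad q(x,0)=q_0(x)\to q_\pm\ \ (x\to\pm\infty),\qquad |q_\pm|=1 .
\end{equation}
The other sign of the nonlinearity corresponds to $x\to-x$. The equation is integrable \cite{KN}, and with these boundary conditions it models oblique Alfv\'en waves. Its scattering theory is developed in \cite{KI,CL,ZY}. Formal reductions to KdV and mKdV appear in \cite{KBHP}, and Whitham theory for step data in \cite{Kch}.

Assuming simple eigenvalues and no spectral singularities, Yang, Cheng and Fan \cite{YCF} obtained, for fixed $\xi=x/t\in(-3,-1)$,
\[
q(x,t)=(\text{phase factor})\times(N\text{-soliton})+\cO(t^{-3/4}).
\]
Yang and Fan \cite{YF} added the regions $|\xi+2|>1$, where there is radiation of size $t^{-1/2}$. These results do not cover the rays $\xi=-3$ and $\xi=-1$.

We show that a further term of size one lives on the ray $\xi=-1$, and we prove a single formula valid for all $x$. Write $q_+/q_-=e^{2i\gamma}$ with $-\pi/2<\gamma\le\pi/2$. For $\gamma\ne\pi/2$ let $p$ be the Ablowitz--Segur solution
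\begin{equation}\label{PII}
p''=sp-2p^3,\qquad p(s)\sim\tan\gamma\,{\rm Ai}(s)\quad(s\to+\infty),\qquad \Theta(s)=2\int_s^\infty p .
\end{equation}
Put
\begin{equation}\label{s}
s(x,t)=\Big(\frac{3t}{2\mu}\Big)^{2/3}(1-\mu^2),\qquad \mu=\frac{\xi+2+\sqrt{(\xi+2)^2+8}}4 .
\end{equation}
This function decreases in $x$, and $s\approx-(x+t)/(3t/2)^{1/3}$ near $\xi=-1$. Our main result, Theorem \ref{main}, gives for every $\delta>0$
\begin{equation}\label{result}
\sup_{x\in\R}\big|q(x,t)-q_-e^{i\Theta(s(x,t))}\qs(x,t)\big|=\cO(t^{-1/3+\delta}),
\end{equation}
where $\qs$ is a modulated $N$-soliton on the background $1$. The exponent $1/3$ is optimal. In the region of \cite{YCF} the phase factor is exactly $q_-$ and the error is $\cO(t^{-n})$ for all $n$.

We require more smoothness and decay than \cite{YCF}, but much less of the spectrum. The case $q_+=-q_-$ always has a spectral singularity. For it we prove the resolution of $|q|$ on the whole line, and of $q$ outside the layer $|x+t|<t^{1/3+\delta}$. We do not determine the phase inside that layer.

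The proof uses no small norm RH problem. A positivity property of the Green's function bounds the Jost solutions in advance. A maximum principle then shows that the stationary points contribute little, even when they meet a spectral singularity or the edge where the reflection coefficient has modulus one. As in \cite{JLPS}, the gauge phase is read off at the origin of the spectral plane.

Section \ref{sec2} puts the scattering relations in scalar form, and Section \ref{sec3} proves the a priori bounds. Sections \ref{sec4} and \ref{sec5} reduce the problem to a rational function. Section \ref{sec6} identifies this function up to a constant, and Section \ref{sec7} computes the constant near $\xi=-1$. The theorem is stated and proved in Section \ref{sec8}. Constants $c,C$, and those in $\lesssim$ and $\cO$, are independent of $x$ and $t$.

\section{The spectral analysis and a scalar RH problem}\label{sec2}

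Let $\mathcal S$ be the class of smooth $q$ such that $q-q_\pm$ and all its derivatives decay faster than any power as $x\to\pm\infty$. Multiplying $q$ by a constant, we take $q_\pm=e^{\pm i\gamma}$. Until Proposition \ref{global}, $q$ is a local solution in $\mathcal S$. The Lax pair is
\[
\Phi_x=X\Phi,\quad \Phi_t=-\big((2k^2+Q^2)X+ikQ_x\sigma_3\big)\Phi,\quad X=ik^2\sigma_3+kQ,\quad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
Put $k=(z-z^{-1})/2$ and $\Phi=(\psi_1,i\psi_2/z)^T$. The equations for $\psi$ are traceless and depend only on
\[
w=z^2=e^\alpha,\qquad \alpha=u+iv .
\]
The half-plane $\C_+$ corresponds to the strip $0<v<\pi$. We write
\[
h^*(w)=\overline{h(1/\bar w)},\qquad \check h(w)=h(1/w),\qquad \varphi=(x+2t-t\cosh\alpha)\sinh\alpha .
\]

\begin{Proposition}\label{jost}
(a) The Jost solutions have the form
\[
\psi^+=(F,F^*)^Te^{i\varphi/2},\qquad \psi^-=(G,-wG^*)^Te^{-i\varphi/2},
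\]
with $F\to e^{i\gamma/2}$ as $x\to+\infty$ and $G\to e^{-i\gamma/2}$ as $x\to-\infty$. The functions $F,G$ are holomorphic in $\C_+$, smooth up to $\R\setminus\{0\}$, and have asymptotic power series at $0$ and $\infty$. Moreover $F(1)=e^{i\gamma/2}$, $G(1)=e^{-i\gamma/2}$, and
\begin{gather}
F(\infty)=e^{i\gamma/2}\exp\Big(-\frac i2\int_x^\infty(|q|^2-1)\Big),\qquad q=F(0)F(\infty),\label{recon}\\
F/F^*=q-\big(2iq_x+(|q|^2-1)q\big)w+o(w),\qquad w\to0.\label{ratio}
\end{gather}
(b) The functions
\[
a=\frac{wFG^*+F^*G}{w+1}\quad(\im w\ge0),\qquad b=\frac{F\bar G-F^*\check G}{w+1}\,e^{i\varphi}\quad(w\in\R)
\]
do not depend on $(x,t)$. We have $a^*=a$, $\check b=-w\bar b$, $a(1)=\cos\gamma$, $b(1)=i\sin\gamma$, and on $\R\setminus\{0,-1\}$
\begin{gather}
F=a\check G+be^{-i\varphi}G,\qquad G=a\check F-\check be^{i\varphi}F,\label{jump}\\
w|F|^2+|\check F|^2=w|\check G|^2+|G|^2=w+1,\qquad |a|^2+w|b|^2=1.\label{unit}
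\end{gather}
(c) The function $b$ and its derivatives vanish to infinite order at $0$ and $\infty$.
\end{Proposition}

\begin{proof}
This is the direct scattering theory of \cite{KI,CL,ZY} in the variable $w$, so we only recall the steps. If $\psi$ is a solution at $1/\bar w$, then $(\bar\psi_2,\bar\psi_1)$ is a solution at $w$. If $\psi$ is a solution at $1/w$, then $(\psi_1,-w\psi_2)$ is a solution at $w$. This gives the form of $\psi^\pm$ and, for real $w$, the further solutions $(\check G,\bar G)e^{i\varphi/2}$ and $(\check F,-w\bar F)e^{-i\varphi/2}$. Their Wronskians give (b). The $x$-equation is
\[
F_x=\tfrac i2(1-w^{-1})(qF^*-F),\qquad F^*_x=\tfrac i2(w-1)(\bar qF-F^*),
\]
and it is trivial at $w=1$. For $w$ away from $0,\infty$, its Volterra kernel is smooth in $w$ and grows at most linearly in $x$. For large $w$ use the unknowns $F$ and $F^*-\bar qF$. The only unbounded coefficient is then the diagonal entry $-iw/2$, so the Volterra series converges uniformly, and integration by parts gives the expansions. Small $w$ follows by symmetry, and $G$ is treated in the same way.

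The ratios $F^*/F$ and $\bar G/\check G$ solve the same Riccati equation, which determines their expansions. Hence $b$ vanishes to infinite order. Its derivatives grow at most polynomially, so they vanish to infinite order by interpolation.
\end{proof}

By \eqref{unit}, $|a|\ge1$ for $w<0$ and $|a(0)|=|a(\infty)|=1$. At $w=-1$, $a$ is either smooth or has a simple pole.

\begin{Assumption}\label{ass}
$q_0\in\mathcal S$, and $a$ has no zero of infinite order on $(0,\infty)$.
\end{Assumption}

The second condition is automatic if $|q_0-q_\pm|\lesssim e^{-c|x|}$ as $x\to\pm\infty$, because $a$ then continues analytically across $(0,\infty)$.

Under Assumption \ref{ass}, $a$ has finitely many zeros $w_1,\dots,w_N\in\C_+$ and $\omega_1,\dots,\omega_{N'}>0$, listed with multiplicity. Both lists are invariant under $w\to1/\bar w$. We write $h_1\equiv h_2$ if $(h_1-h_2)/a$ is holomorphic near every $w_j$. Since $\det(\psi^+,\psi^-)\equiv0$, we have $\psi^+\equiv\kappa\psi^-$ with $\kappa$ holomorphic and nonzero near the $w_j$. The Lax pair propagates this relation, so $\kappa$ can be taken independent of $(x,t)$. Comparing the two components gives
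\begin{equation}\label{res}
F\equiv\kappa e^{-i\varphi}G,\qquad \kappa^*\equiv-w\kappa .
\end{equation}
The relations \eqref{jump} and \eqref{res} form our RH problem.

\section{A priori estimates}\label{sec3}

Put $S=(F^*G-wFG^*)/a$. For $w<0$, \eqref{jump} gives
\begin{equation}\label{S}
\begin{aligned}
S&=|G|^2+|w||\check G|^2-2w\frac ba e^{-i\varphi}GG^*\\
&=|\check F|^2+|w||F|^2-2\frac{\check b}ae^{i\varphi}FF^* .
\end{aligned}
\end{equation}
Since $|w||b/a|^2=1-|a|^{-2}$ there, it follows that
\begin{equation}\label{pos}
\re S\ge\frac{|G|^2+|w||F|^2}{4|a|^2},\qquad w<0 .
\end{equation}
With $z=\sqrt w$ in the first quadrant, define
\[
P=\frac1{(1-iz)^2}\prod_j\frac{(z-z_j)(z+\bar z_j)}{(z+i)^2},
\]
where $z_j^2$ runs over all $N+N'$ zeros of $a$. For $w<0$, $P$ is positive and comparable to $(1+|w|)^{-1}$. For $w>0$, \eqref{unit} gives $|aS|\le1+w$, so $|PS|\le C_0$. For each $(x,t)$ the function
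\[
\Omega=PS+C_0+1
\]
is bounded and holomorphic in the strip, and continuous up to its boundary. Hence
\begin{equation}\label{Om}
\re\Omega\ge1\quad(0\le v\le\pi),\qquad |\Omega|\le2C_0+1\quad(v=0).
\end{equation}

\begin{Proposition}\label{apriori}
Uniformly in $u_1\in\R$ and $w\in\C_+$,
\begin{gather}
\int_{|u-u_1|<1}\frac{|G|^2+|w||F|^2}{(1+|w|)|a|^2}\bigg|_{w=-e^u}du\lesssim1,\label{L2}\\
|F|+|G|\lesssim \frac{e^{|u|/2}}{(\pi-v)^{1/2}}\,\frac{|w+i|}{|w+1|}.\label{ptw}
\end{gather}
\end{Proposition}

\begin{proof}
The integrals of $\Omega\,e^{-(\alpha-i\pi-u_1)^2}$ over the lines $v=0$ and $v=\pi$ are equal. The first is bounded by \eqref{Om}. The real part of the second controls \eqref{L2}, by \eqref{pos}.

Now multiply $G$ and $zF$ by $(w+1)/((w+i)(z+i))$. The products are uniformly bounded on $v=0$ and uniformly locally square integrable on $v=\pi$. The Poisson formula for the strip gives \eqref{ptw}.
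\end{proof}

\begin{Proposition}\label{global}
Under Assumption \ref{ass}, problem \eqref{DNLS} has a unique global solution in $\mathcal S$.
\end{Proposition}

\begin{proof}
Write the equation as $q_t=iq_{xx}+2|q|^2q_x+q^2\bar q_x$. As a real system, its second order part is skew and its first order part has a symmetric coefficient. The classical energy method for $q-q_0$ therefore gives a unique local solution in every $H^n$, which persists while $\|q\|_{W^{1,\infty}}$ is bounded (see \cite{TF}, and \cite{Tin,MT} for rough data on a nonzero background). The energy estimate for $\langle x\rangle^l\partial_x^n(q-q_0)$ has the additional term $\|\langle x\rangle^{l-1}\partial_x^{n+1}(q-q_0)\|_{L^2}$. So $\mathcal S$ is preserved, by induction on $l$.

It remains to bound $q$ and $q_x$. The function equal to $F/a$ in $\C_+$ and to $\check G$ in $\C_-$ has jump $(b/a)e^{-i\varphi}G$. Apply Cauchy's formula to it in fixed small discs about $0$ and $\infty$. By \eqref{unit} and Propositions \ref{jost}(c) and \ref{apriori}, the first two coefficients of $F/a$ at $0$ and at $\infty$ are bounded uniformly in $(x,t)$. Since $F/F^*=(F/a)/(F/a)^*$ and $|(F/a)^*(0)|=1$, \eqref{ratio} gives the required bound.
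\end{proof}

\section{Deformation to a mixed $\bar\partial$-RH problem}\label{sec4}

Put $\eta=\xi+2$, $V(u)=\cosh2u/\cosh u$ and $\nu(w)=V(u)\cos v-2$. Then
\begin{equation}\label{im}
\im\varphi=(x-\nu(w)t)\cosh u\sin v .
\end{equation}
Thus $\nu(w)$ is the velocity attached to $w$. Divide $\R\setminus\{0\}$ into $\Sigma_L=\{\nu<\xi\}$ and $\Sigma_R=\{\nu>\xi\}$, and define in $\C_+$
\begin{equation}\label{T}
T_{L,R}(w)=\exp\Big(\frac1{\pi i}\int_{\Sigma_{L,R}}\log|a(\tau)|\Big(\frac1{\tau-w}-\frac1{2\tau}\Big)d\tau\Big).
\end{equation}

\begin{Proposition}\label{propT}
Each $T\in\{T_L,T_R\}$ has boundary modulus $|a|$ on its own set and $1$ on the other. It satisfies $T^*=T$, $T(0)T(\infty)=1$, $|T(\infty)|=1$ and
\[
\prod_j\frac{|w-\omega_j|}{|w+i|}\lesssim|T(w)|\lesssim\frac{|w+i|}{|w+1|}.
\]
The quotient $B=a/(T_LT_R)$ is a Blaschke product with zeros $w_1,\dots,w_N$. It is independent of $\xi$, and $B^*=B$, $B\check B=1$.
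\end{Proposition}

\begin{proof}
The function $\log|T|$ is the Poisson integral of a restriction of $\log|a|$, which gives the moduli and the bounds. The symmetries follow from the substitution $\tau\to1/\tau$. After division by its Blaschke factor, $a$ is a rational outer function times a function continuous and nonzero on $\overline{\C_+}\cup\{\infty\}$. It is therefore outer, and equals $T_LT_R$ up to a unimodular constant.
\end{proof}

Set $f=F/T_R$, $g=G/T_L$ and $\kappa_\xi=\kappa T_L/T_R$. Then
\begin{equation}\label{fg}
q=f(0)f(\infty),\qquad |f(\infty)|=1,\qquad f\equiv\kappa_\xi e^{-i\varphi}g .
\end{equation}

Fix a small $\delta>0$, let $t$ be large, and put $\ep=t^{-1/3+\delta}$. Let $\sigma={\rm sgn}\,\eta$, and define $u_0\ge0$ by $V(u_0)=\max(1,|\eta|)$. For $|\eta|\ge1$ the real stationary points of $\varphi$ are $\sigma e^{\pm u_0}$. Define
\[
I_l=\{\sigma e^u:\ \big||u|-u_0\big|\le l\ep\}\quad\text{if }|\eta|>1-\ep^2,\qquad I_l=\varnothing\quad\text{otherwise}.
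\]
Points near the real axis are written $w=\pm e^{u+iy}$ with $|y|$ small.

\begin{lemma}\label{phase}
Let $w=\pm e^{u+iy}\in\C_+$, with $\pm e^u\notin I_1$ and $|y|\le c\ep$ for a small $c$. Then $\im\varphi\le-c't\ep^2|y|$ if $\pm e^u\in\Sigma_R$, and $\im\varphi\ge c't\ep^2|y|$ if $\pm e^u\in\Sigma_L$.
\end{lemma}

\begin{proof}
For $u\ge0$ we have $(\log V)'\ge\tanh u$. Hence $|\log V(u)-\log|\eta||\gtrsim\ep^2$ when $\sigma e^u\notin I_1$, while $|\log\cos y|\le c^2\ep^2$. So $\xi-\nu(w)=\eta\mp V(u)\cos y$ has the same sign as at $y=0$ and has modulus $\gtrsim\ep^2$. On the opposite half-line this is obvious. Now use \eqref{im}.
\end{proof}

Call $U$ \emph{tempered} if $|U|\le Ce^{C|u|}|\sin v|^{-C}$. Call a smooth function $\rho$ on $\R\setminus\{0\}$ an \emph{amplitude} if it vanishes on $I_1$ and $|\partial_u^l\rho|\le C_{l,m}\ep^{-l}e^{-m|u|}$ for all $l,m$. Fix a large integer $n$ and extend $\rho$ by
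\[
\tilde\rho=\chi\Big(\frac{|y|}{c\ep}\Big)\sum_{l\le n}\frac{(iy)^l}{l!}\partial_u^l\rho ,
\]
where $\chi$ is smooth, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. We write $\cO(t^{-\infty})$ for an error that is below any prescribed power of $t$ once $n$ is large enough.

\begin{lemma}\label{osc}
Let $\rho$ be an amplitude supported in $\Sigma_R$, and let $U$ be tempered. Then, in $\C_+$,
\[
Ue^{-i\varphi}\bar\partial\tilde\rho=\cO(t^{-\infty})e^{-4|u|}.
\]
Suppose also that $U$ is holomorphic on the part of $\C_+$ where $\tilde\rho$ is supported, and that $\tilde\rho U$ is bounded for each $(x,t)$. Then $\int\rho e^{-i\varphi}U\,du=\cO(t^{-\infty})$ for compactly supported $\rho$. The same statements hold on $\Sigma_L$ with $e^{i\varphi}$.
\end{lemma}

\begin{proof}
We have $|\bar\partial\tilde\rho|\lesssim\ep^{-1}(|y|/\ep)^ne^{-n|u|}$. By Lemma \ref{phase}, $|e^{-i\varphi}|\le\exp(-c't^{3\delta}|y|/\ep)$ on the support. The product is thus $\cO(\ep^{-1-C}t^{-3\delta(n-C)}e^{-(n-C)|u|})$. The second claim follows from Stokes' formula.
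\end{proof}

Choose cutoffs $\chi_{L,R}$, invariant under $w\to1/w$, equal to $1$ on $\Sigma_{L,R}\setminus I_2$, vanishing outside $\Sigma_{L,R}\setminus I_1$, and with $\partial_u^l\chi_{L,R}=\cO(\ep^{-l})$. Let $(w+1)b_R$ and $(w+1)b_L$ be the extensions of the amplitudes $(w+1)b\chi_R$ and $(w+1)\check b\chi_L$. Define
\begin{gather*}
f^{(2)}=\frac{F-b_Re^{-i\varphi}G}{T_R},\qquad g^{(2)}=\frac{G+b_Le^{i\varphi}F}{T_L},\qquad \Pi=\prod_{j=1}^N(w-\bar w_j),\\
H(w)=\begin{cases}\Pi(w)f^{(2)}(w),&w\in\C_+,\\ \Pi(w)B(w)g^{(2)}(1/w),&w\in\C_-.\end{cases}
\end{gather*}

\begin{Proposition}[mixed $\bar\partial$-RH problem]\label{mixed}
The function $H$ is tempered, and $\bar\partial H=\cO(t^{-\infty})(1+|w|)^{-3}$. It is continuous across $\R\setminus I_2$, except at finitely many points near which it is bounded, and $w^{-N}H$ is bounded near $\infty$. On the real line,
\begin{equation}\label{modH}
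|H|=|\Pi\check G|\ \text{ on }\Sigma_R\setminus I_2,\qquad |H|=|\Pi F|\ \text{ on }\Sigma_L\setminus I_2 .
\end{equation}
\end{Proposition}

\begin{proof}
The bounds follow from \eqref{ptw}, Proposition \ref{propT} and Lemma \ref{osc}. By \eqref{jump} and $T\check T=|T|^2$,
\begin{equation}\label{jumpH}
H_+-H_-=\begin{cases}(1-\chi_R)\,\Pi\, be^{-i\varphi}G/T_R&\text{on }\Sigma_R,\\ (1-\chi_L)\,\Pi B\,be^{-i\varphi}\check F/\check T_L&\text{on }\Sigma_L.\end{cases}
\end{equation}
This gives the continuity and \eqref{modH}.

It remains to examine the points $\omega_j$ and $-1$. Suppose they lie in $\Sigma_R\setminus I_2$; the other case is symmetric. On $\R$ the numerator of $f^{(2)}$ equals $a\check G$, and its $\bar\partial$ derivative vanishes to order $n$. At a zero $\omega_j$ of order $m\le n$ the numerator therefore vanishes to order $m$ in the closed half-plane. This compensates the zero of $T_R$. At $-1$, either $b_R$ is bounded or $|T_R|$ is comparable to $|w+1|^{-1}$. In both cases $f^{(2)}$ is bounded.
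\end{proof}

\section{Decomposition of the mixed $\bar\partial$-RH problem}\label{sec5}

Let $E$ be the solid Cauchy transform of $\bar\partial H$. It is continuous, vanishes at $\infty$, and is $\cO(t^{-\infty})$ uniformly. The difference $H-E$ is holomorphic off $I_2$. Hence
\begin{equation}\label{dec}
H=\Pi r+K+E,
\end{equation}
where $K$ is holomorphic off $I_2$, $K(\infty)=0$, and $r$ belongs to
\[
\mathcal R=\{\text{polynomials of degree at most }N\}/\Pi .
\]
If $I_2=\varnothing$, then $K=0$. In this section we bound $K$ when $I_2\neq\varnothing$.

Let $m\ge0$ be smooth, supported in $[-1,1]$, positive on $[-\frac12,\frac12]$ and of integral $1$. Put $m_\ep(u)=\ep^{-1}m(u/\ep)$, and take convolutions in $u$.

\begin{lemma}\label{mean}
On the half-line $w=\sigma e^u$, outside $I_3$, we have $m_\ep*|H|^2\lesssim e^{C|u|}$.
\end{lemma}

\begin{proof}
For $\sigma=1$ this follows from \eqref{modH} and \eqref{unit}. For $\sigma=-1$ we use the exponential representation of a Herglotz function, an idea familiar from trace formulas \cite{Craig}.

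Let $\Omega_\ep=m_\ep*\Omega$ and $\Xi(u)=\arg\Omega_\ep(u+i\pi)$. By \eqref{Om}, $|\Xi|<\pi/2$. Apply Lemma \ref{osc} to the oscillatory term in the first line of \eqref{S}, with amplitude $\ep m_\ep(u-\cdot)(w+1)b$ and $U=wPGG^*/((w+1)a)$. Treat the second line likewise. Outside $I_3$ we get
\begin{equation}\label{Omeps}
\Omega_\ep(u+i\pi)=C_0+1+\cO(t^{-\infty})+\begin{cases}m_\ep*\big(P(|G|^2+|w||\check G|^2)\big)&\text{on }\Sigma_R,\\ m_\ep*\big(P(|\check F|^2+|w||F|^2)\big)&\text{on }\Sigma_L.\end{cases}
\end{equation}
Hence $\Xi=\cO(t^{-\infty})$ outside a set of measure $\cO(\ep)$.

The function
\[
L(\alpha)=\frac1{2\pi}\int_\R\frac{\Xi(\tau)\,d\tau}{\sinh\frac12(\alpha-i\pi-\tau)}
\]
is bounded in the strip for each $(x,t)$, because $\Xi$ is bounded and Lipschitz. It is purely imaginary on $v=0$ and has imaginary part $\Xi$ on $v=\pi$. So $\log\Omega_\ep-L$ extends by reflection to $0<v<2\pi$. Its real part is at most $\log(2C_0+1)$ on both boundary lines, and hence everywhere. On the line $v=\pi-\ep$,
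\[
|L|\lesssim\int_\R\frac{|\Xi(\tau)|e^{-|u-\tau|/4}}{|u-\tau|+\ep}\,d\tau\lesssim1 .
\]
Thus $|\Omega_\ep|\lesssim1$ on this line.

Since $\re\Omega$ is positive and harmonic, the Poisson formula shows that $\re\Omega_\ep(u+i\pi)\lesssim\re\Omega_\ep(u+i\pi-i\ep)\lesssim1$. Now \eqref{Omeps} and \eqref{modH} give the claim.
\end{proof}

\begin{Proposition}\label{propK}
Let $d(w)=\min\{1,\ \min_\pm|\log(\sigma we^{\mp u_0})|\}$ and $d(0)=1$. There is $C_1>1$, independent of $\delta$, such that
\[
|K(w)|\lesssim\frac{e_t}{d(w)}\quad\text{whenever }d(w)\ge2\ep\log t,\qquad e_t:=t^{-1/3+C_1\delta}.
\]
\end{Proposition}

\begin{proof}
First let $u_0>\delta\log t$. Then $K$ is the Cauchy integral of \eqref{jumpH} over $I_2$. By Proposition \ref{jost}(c), \eqref{unit} and \eqref{L2}, this jump has $L^1$ norm $\cO(e^{-lu_0})$ for every $l$. Since ${\rm dist}(w,I_2)\gtrsim e^{-u_0}d(w)$, the claim follows.

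Now let $u_0\le\delta\log t$. Put $\mathcal H(\alpha)=(H-E)(\sigma e^\alpha)$ for $|v|<2$. It is tempered, and holomorphic off $J=\{u\in\R:||u|-u_0|\le2\ep\}$. The mean of $\log(1/|v|)$ over any circle of radius $R$ is at most $\log(2/R)$. So the mean value inequality for $\log|\mathcal H|$ gives
\begin{equation}\label{poly}
|\mathcal H(\alpha)|\lesssim e^{Cu_0}\min\{1,{\rm dist}(\alpha,J)\}^{-C},\qquad |u|\le u_0+1,\quad|v|\le1 .
\end{equation}

Remove from the rectangle $|u|<u_0+1$, $0<v<1$ the discs $|\alpha\mp u_0|\le4\ep$. Let $\vartheta_\pm(\alpha)$ be the angles under which the real diameters of these discs are seen from $\alpha$. They are positive harmonic functions, equal to $\pi/2$ on the respective semicircles. The function
\[
|\mathcal H|^2\,t^{-C'(\vartheta_++\vartheta_-)}
\]
is subharmonic. For large $C'$, \eqref{poly} shows that it is $\cO(e^{Cu_0})$ on the nonreal part of the boundary. On the real part it is at most $|\mathcal H|^2$. By Lemma \ref{mean}, the half-plane Poisson integral of $|\mathcal H|^2$ over that part is $\cO(e^{Cu_0}(1+\ep/v))$.

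At distance at least $\ep\log t$ from $\pm u_0$ we have $\vartheta_\pm\lesssim1/\log t$. There the maximum principle gives
\[
|\mathcal H|\lesssim e^{Cu_0}(1+\ep/|v|)^{1/2},
\]
and the same argument applies for $v<0$. Finally, $K$ is the Cauchy integral of $H-E$ over the image of the boundary of the union of the discs $|\alpha\mp u_0|\le\ep\log t$. Hence $|K(w)|\lesssim e^{Cu_0}\ep\log t/d(w)$. The exponents $C$ depend only on $N$ and $N'$, which proves the claim.
\end{proof}

\section{The $N$-soliton component}\label{sec6}

\noindent\textbf{Reflectionless problem.} Find $f_0\in\mathcal R$ such that, with $g_0=B\check f_0$,
\begin{equation}\label{sol}
f_0\equiv\kappa_\xi e^{-i\varphi}g_0,\qquad f_0(1)=1 .
\end{equation}
We define
\begin{equation}\label{qsol}
\qs(x,t)=f_0(0)f_0(\infty).
\end{equation}
If $\xi$ is frozen in $\kappa_\xi$, these are \eqref{jump}, \eqref{res} and \eqref{recon} with $b=0$. So $\qs$ is the $N$-soliton on the background $1$ with eigenvalues $w_j$ and norming data modulated by $T_L/T_R$. If $N=0$, then $\qs=1$.

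\begin{Proposition}\label{propsol}
(a) Problem \eqref{sol} has a unique solution. It is bounded in $\mathcal R$ uniformly in $(x,t)$, and $|f_0(\infty)|=1$.

(b) Let $r\in\mathcal R$, and suppose $|f-r|+|g-B\check r|\le\epsilon_0$ on fixed small circles about the $w_j$. Then $r=r(1)f_0+\cO(\epsilon_0)$ in $\mathcal R$.

(c) Suppose $|x-\nu(w_j)t|\ge t^\delta$ for all $j$. Let $B_1$ be the Blaschke product with zeros $\{w_j:\nu(w_j)>\xi\}$ and $B_1(1)=1$. Then $f_0=B_1+\cO(t^{-\infty})$ and $\qs=1+\cO(t^{-\infty})$.
\end{Proposition}

\begin{proof}
The congruence in \eqref{sol} imposes $N$ linear conditions on a space of dimension $N+1$, so it has a solution $f_0\ne0$. For any such solution and any $r\in\mathcal R$ put
\begin{align*}
W_1&=\frac{rg_0-f_0B\check r}B=r\check f_0-f_0\check r,\\
W_2&=\frac{wrg_0^*+f_0^*B\check r}B=wr\check f_0^*+f_0^*\check r .
\end{align*}
These rational functions have finite poles only at the $w_j$ and $1/w_j$. They satisfy $\check W_1=-W_1$ and $w\check W_2=W_2$. By \eqref{res}, $f_0^*\equiv-w\kappa_\xi e^{-i\varphi}g_0^*$.

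(a) Take $r=f_0$. Then $W_2$ has no pole at the $w_j$, and by symmetry none at the $1/w_j$. So it is a multiple of $1+w$:
\begin{equation}\label{unit0}
w|f_0|^2+|\check f_0|^2=|f_0(1)|^2(1+w),\qquad w>0 .
\end{equation}
Thus $f_0(1)\ne0$ for every nonzero solution, which gives existence and uniqueness. The identity also gives $|f_0(\infty)|=1$ and $\sup_{[1,2]}|f_0|\le\sqrt2$. This supremum is a norm on $\mathcal R$.

(b) If $(r,B\check r)$ is replaced by $(f,g)$, then $W_1$ and $W_2$ become holomorphic at the $w_j$, by \eqref{fg}. So the principal parts of $W_1,W_2$ are $\cO(\epsilon_0)$ at the $w_j$, and by symmetry at the $1/w_j$. We have $W_1(1)=0$ and $W_2(1)=2r(1)$. With the symmetries this gives $W_1=\cO(\epsilon_0)$ and $W_2=r(1)(1+w)+\cO(\epsilon_0)$ on $[1,2]$. By \eqref{unit0}, $f_0W_2+f_0^*W_1=(1+w)r$, which proves (b).

(c) By \eqref{im}, the jet of $e^{-i\varphi}$ at $w_j$ is $\cO(t^{-\infty})$ if $\nu(w_j)>\xi$. Otherwise the jet of $e^{i\varphi}$ is $\cO(t^{-\infty})$. Up to such errors, the polynomial $\Pi f_0$ therefore vanishes at $w_j$ in the first case and at $1/w_j$ in the second, with multiplicities. The polynomial $\Pi B_1$ satisfies these conditions exactly, since $\nu(1/\bar w)=\nu(w)$. Hermite interpolation gives $f_0=B_1+\cO(t^{-\infty})$. Finally $B_1^*=B_1$, so $B_1(0)B_1(\infty)=1$.
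\end{proof}

From now on $r$ is the function in \eqref{dec}. Propositions \ref{propK} and \ref{propsol}(b), together with \eqref{fg}, give for all $x\in\R$
\begin{equation}\label{red}
r=r(1)f_0+\cO(e_t),\qquad q=r(1)^2\qs+\cO(e_t),\qquad |r(1)|=1+\cO(e_t).
\end{equation}

Suppose $1\notin I_2$. Then $H(1)/\Pi(1)$ equals $F(1)/T_R(1)$ if $x>-t$, and $B(1)G(1)/T_L(1)$ if $x<-t$. The factors $B(1)$ and $T(1)$ occurring here are real and unimodular. Hence
\begin{equation}\label{out}
r(1)^2=q_\pm+\cO(|K(1)|)+\cO(t^{-\infty}),\qquad \pm(x+t)>0 .
\end{equation}

\section{The Painlev\'e phase front}\label{sec7}

In this section $\gamma\ne\pi/2$. Put $A=\cos\gamma$, $\beta=i\sin\gamma$ and $\theta=\frac43\lambda^3+s\lambda$. For functions of $\lambda$ we write $\check h(\lambda)=h(-\lambda)$ and $h^*(\lambda)=\overline{h(-\bar\lambda)}$.

\medskip\noindent\textbf{Model problem.} Find a $2\times2$ matrix $M(\lambda;s)$, bounded and holomorphic off the rays $\arg\lambda=\pm\pi/6,\pm5\pi/6$, with $M=I+\cO(\lambda^{-1})$. The rays are oriented from left to right, and the jumps on the upper and lower rays are respectively
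\[
M_+=M_-\begin{pmatrix}1&0\\ \frac\beta Ae^{2i\theta}&1\end{pmatrix},\qquad
M_+=M_-\begin{pmatrix}1&-\frac\beta Ae^{-2i\theta}\\0&1\end{pmatrix}.
\]

After conjugation by ${\rm diag}(1,-i)$ this is the Painlev\'e II problem with Stokes data $(\tan\gamma,0,-\tan\gamma)$. We use the following facts from \cite{FIKN} and \cite[Sections 1--3]{BBDI}.
\begin{itemize}
\item The problem is uniquely solvable for every real $s$.
\item $\Psi=Me^{-i\theta\sigma_3}$ satisfies $\Psi_s=(-i\lambda\sigma_3+ip\sigma_1)\Psi$, with $p$ as in \eqref{PII}.
\item The second column of $M(i0;s)$ tends to $(0,1)^T$ as $s\to+\infty$.
\end{itemize}
The evaluation at $\lambda=0$ below follows \cite{BBDI}, where it is used to show that $\int_\R p=\gamma$.

Let $(n_1,n_2)=(1,1)M$. In $\C_+$ define $\cG=n_2$. Define $\cF=An_1$ above the rays and $\cF=An_1+\beta e^{2i\theta}n_2$ below them.

\begin{lemma}\label{model}
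The functions $\cF,\cG$ are holomorphic and bounded by $\sqrt2$ in $\C_+$. On $\R$,
\begin{equation}\label{jumpP}
\cF=A\check\cG+\beta e^{2i\theta}\cG,\qquad \cG=A\check\cF-\beta e^{-2i\theta}\cF .
\end{equation}
Moreover $\cG(0)=e^{-i\Theta(s)/2}$ and $\cF(0)=e^{i\gamma}\cG(0)$.
\end{lemma}

\begin{proof}
The jumps on the upper rays cancel, and both functions are bounded for each $s$. By uniqueness $M(\lambda)=\sigma_1M(-\lambda)\sigma_1$. So $n_1=\check n_2$, which gives \eqref{jumpP}.

The bounded holomorphic function $(\cF\cG^*+\cF^*\cG)/A$ equals $|\cG|^2+|\check\cG|^2$ on $\R$. By reflection it is constant, and its value at $i\infty$ is $2$. This bounds $\cG$ and $\cF$ by $\sqrt2$ on $\R$, and hence in $\C_+$. At $\lambda=0$ the $s$-equation gives $\partial_s\cG(0)=ip\,\cG(0)$, and $\cG(0)\to1$ as $s\to+\infty$.
\end{proof}

We have $\varphi/t=\eta\sinh\alpha-\frac12\sinh2\alpha$, which equals $-\alpha^3/2+\cO(\alpha^5)$ at $\eta=1$. The Chester--Friedman--Ursell theorem \cite{CFU} puts such a family in cubic normal form. Thus there are $R_0,\eta_0>0$ and a conformal map $\zeta(\alpha)$ on $|\alpha|<2R_0$, analytic in $\eta$ for $|\eta-1|\le\eta_0$, such that
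\[
-\varphi=2\theta(\lambda;s),\qquad \lambda=t^{1/3}\zeta(\alpha).
\]
The map is odd, and real and increasing on the real axis.

For $\eta\ge1$ we have $\cosh u_0=\mu$. Equating critical values gives $\frac23(-s)^{3/2}=t\sinh^3u_0/\cosh u_0$. This is \eqref{s}, which then also holds for $\eta<1$ by analyticity. We take $R_0$ so small that $a\ne0$ for $|\alpha|\le2R_0$, and then $\eta_0$ so small that $u_0<R_0/2$. With $\zeta_0=\zeta(u_0)$, put
\[
D=\exp\Big(\frac{\log A}{\pi i}\int_{-\zeta_0}^{\zeta_0}\frac{d\tau}{\tau-\zeta}\Big).
\]
Then $D^*=D$ and $A\le|D|\le1$ in $\C_+$.

\begin{lemma}\label{outer}
For $|\alpha|=R_0$ and $v\ge\ep$, we have $\cF=A/D+\cO(\ep)$ and $\cG=D+\cO(\ep)$.
\end{lemma}

\begin{proof}
We repeat Section \ref{sec4} in the $\zeta$-plane. Let $\chi_R$ and $\chi_L$ be even cutoffs at scale $\ep$ to $|\zeta|>\zeta_0+\ep$ and $|\zeta|<\zeta_0-\ep$. Extend them as before to $0\le\im\zeta\le c\ep$, with $c$ small. Consider the function equal to
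\[
\frac DA\big(\cF-\tilde\chi_R\beta e^{2i\theta}\cG\big)(\zeta)\ \text{ in }\C_+,\qquad
\Big(\frac{\cG+\tilde\chi_L\beta e^{-2i\theta}\cF}D\Big)(-\zeta)\ \text{ in }\C_- .
\]
It is uniformly bounded and tends to $1$ at infinity. By \eqref{jumpP} its jump is supported within $2\ep$ of $\pm\zeta_0$. We have
\[
\im\theta=t\im\zeta\,\big(4(\re\zeta)^2-\tfrac43(\im\zeta)^2+st^{-2/3}\big).
\]
So the exponentials are at most $\exp(-ct(|\re\zeta|-\zeta_0)^2\im\zeta)$ on the supports of the cutoffs. As in Lemma \ref{osc}, the $\bar\partial$ derivative is $\cO(t^{-\infty})$ in $L^1\cap L^\infty$. By the Cauchy--Pompeiu formula, the function is $1+\cO(\ep)$ at distance $\gtrsim1$ from $\pm\zeta_0$.
\end{proof}

\begin{Proposition}\label{front}
Uniformly for $|\eta-1|\le\eta_0$, we have $r(1)^2=q_-e^{i\Theta(s)}+\cO(e_t)$.
\end{Proposition}

\begin{proof}
We compute one Wronskian at $\alpha=0$ in two ways. The function $\ell(\tau)=\log(|a(e^\tau)|/A)$ is smooth, even, and zero at $\tau=0$. Put
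\[
\log h=\frac1{2\pi i}\int_{-u_0}^{u_0}\ell(\tau)\coth\frac{\tau-\alpha}2\,d\tau
=\frac{\sinh\frac\alpha2}{2\pi i}\int_{-u_0}^{u_0}\frac{\ell(\tau)\,d\tau}{\sinh\frac\tau2\,\sinh\frac{\tau-\alpha}2}.
\]
Then $h^*=h$, and $h^{\pm1}$ are uniformly bounded. On the diameter $(-R_0,R_0)$ we have $|h|=|a|/A$ on $\Sigma_L$, $|h|=1$ on $\Sigma_R$, and
\begin{equation}\label{h}
|h-1|\lesssim|\alpha|\big(1+\big|\log|\alpha^2-u_0^2|\big|\big).
\end{equation}
In the upper half of the disc $|\alpha|\le R_0$ define
\[
F_1=AhF/a,\qquad G_1=G/h,\qquad W=(F_1\cG^*+\cF^*G_1)/A .
\]
These functions are holomorphic, and uniformly bounded by \eqref{ptw}. Proposition \ref{jost} and Lemma \ref{model} give
\begin{equation}\label{W0}
W|_{\alpha=0}=2e^{-i\gamma/2}e^{i\Theta(s)/2}.
\end{equation}
If $\Gamma$ is the upper semicircle $|\alpha|=R_0$, Cauchy's theorem gives
\begin{equation}\label{cauchy}
\pi i\,W|_{\alpha=0}={\rm p.v.}\!\int_{-R_0}^{R_0}W\frac{d\alpha}\alpha+\int_\Gamma W\frac{d\alpha}\alpha .
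\end{equation}

\emph{The diameter.} Put $\beta_R=Ah^2b/a$ and $\beta_L=a\check b/(Ah^2)$. By \eqref{jump}, $F_1=A\check G_1+\beta_Re^{-i\varphi}G_1$ on $\Sigma_R$, and $G_1=A\check F_1-\beta_Le^{i\varphi}F_1$ on $\Sigma_L$. Combining this with the starred form of \eqref{jumpP}, we get
\[
W=\begin{cases}\check G_1\cG^*+G_1\check\cG^*+A^{-1}(\beta_R-\beta)e^{-i\varphi}G_1\cG^*&\text{on }\Sigma_R,\\
\check F_1\cF^*+F_1\check\cF^*-A^{-1}(\beta_L-\beta)e^{i\varphi}F_1\cF^*&\text{on }\Sigma_L.\end{cases}
\]
In each line the sum of the first two terms is even in $\alpha$, so it does not contribute to the principal value. For the last terms write
\[
\frac{\beta_R-\beta}\alpha=h^2\,\frac{Ab/a-\beta}\alpha+\beta\,\frac{h^2-1}\alpha,\qquad
\frac{\beta_L-\beta}\alpha=h^{-2}\,\frac{a\check b/A-\beta}\alpha+\beta\,\frac{h^{-2}-1}\alpha .
\]
On each right side the first quotient is smooth, because $a(1)=A$ and $b(1)=\beta$. The second is holomorphic and tempered. Use a smooth cutoff to remove $I_2$ and the $\ep$-neighborhoods of $\pm R_0$. By \eqref{h} the removed part contributes $\cO(\ep\log t)$. The rest is $\cO(t^{-\infty})$ by Lemma \ref{osc}.

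\emph{The semicircle.} The function $Z=T_L/(hD)$ is bounded above and below, and is unimodular on the diameter. It therefore extends holomorphically to the disc. Since $Z^*=Z$, we have $Z\check Z=1$. On $\Gamma\cap\{v\ge\ep\}$, Lemma \ref{outer}, Proposition \ref{propK} and \eqref{red} give
\[
W=\frac f{BZ}+gZ+\cO(\ep)=r(1)(\check Y+Y)+\cO(e_t),\qquad Y=g_0Z .
\]
The rest of $\Gamma$ has length $\cO(\ep)$. Hence
\[
\int_\Gamma W\frac{d\alpha}\alpha=r(1)\oint_{|\alpha|=R_0}Y\frac{d\alpha}\alpha+\cO(e_t)=2\pi i\,r(1)Y|_{\alpha=0}+\cO(e_t),
\]
and $Y|_{\alpha=0}=\pm1$. Insert this and \eqref{W0} in \eqref{cauchy}, and square.
\end{proof}

\section{Asymptotics for the DNLS equation}\label{sec8}

\begin{theorem}\label{main}
Let $q_0$ satisfy Assumption \ref{ass}; this holds for every $q_0\in\mathcal S$ that approaches $q_\pm$ exponentially. Let $q$ be the global solution of \eqref{DNLS}. Define $\Theta$, $s$ and $\qs$ by \eqref{PII}, \eqref{s} and \eqref{qsol}. For every small $\delta>0$ the following hold as $t\to+\infty$.

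(a) If $q_+\ne-q_-$, then uniformly for $x\in\R$
\[
q(x,t)=q_-e^{i\Theta(s(x,t))}\qs(x,t)+\cO(t^{-1/3+\delta}).
\]

(b) If $q_+\ne\pm q_-$, the supremum over $x$ of the error in (a) is at least $ct^{-1/3}$ for all large $t$.

(c) For any $q_\pm$ and every $n$, uniformly for $-3t+t^{1/3+\delta}\le x\le-t-t^{1/3+\delta}$,
\[
q(x,t)=q_-\qs(x,t)+\cO(t^{-n}).
\]

(d) For any $q_\pm$, including $q_+=-q_-$, we have $|q|=|\qs|+\cO(t^{-1/3+\delta})$ uniformly on $\R$. Also $q-q_\pm\qs\to0$ uniformly for $\pm(x+t)\ge t^{1/3+\delta}$.
\end{theorem}

\begin{proof}
We apply Sections \ref{sec4}--\ref{sec7} with $\delta/(4C_1)$ in place of $\delta$, so that $e_t=t^{-1/3+\delta/4}$.

(a) By \eqref{red} it suffices to show that $r(1)^2=q_-e^{i\Theta(s)}+\cO(e_t)$. For $|\eta-1|\le\eta_0$ this is Proposition \ref{front}. For $\pm(\eta-1)\ge\eta_0$, either $K=0$ or $d(1)\gtrsim1$, so \eqref{out} gives $r(1)^2=q_\pm+\cO(e_t)$.

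If $\eta\le1-\eta_0$, then $s\gtrsim t^{2/3}$ and $\Theta(s)$ is exponentially small. On the ray $\eta=1+\eta_0$ we have $s=-c_0t^{2/3}$, and both formulas for $r(1)^2$ hold. Hence
\[
q_-e^{i\Theta(-c_0\tau^{2/3})}=q_++\cO(e_\tau)\quad\text{for all large }\tau .
\]
If $\eta\ge1+\eta_0$, then $s=-c_0\tau^{2/3}$ with $\tau\ge t$, and $e_\tau\le e_t$. This proves (a).

(b) Since $p\not\equiv0$, there are $0<s_1<s_2$ with $e^{i\Theta(s_1)}\ne e^{i\Theta(s_2)}$. Define $x_j$ by $s(x_j,t)=s_j$. On $[x_2,x_1]$ the quantity $-(x+t)$ is comparable to $t^{1/3}$. There $T_R$ does not depend on $(x,t)$, and Proposition \ref{propsol}(c) applies with a fixed $B_1$. By \eqref{red}, $F(\infty)=T_R(\infty)B_1(\infty)r(1)+\cO(e_t)$. So \eqref{recon} and Proposition \ref{front} give
\[
\exp\Big(i\int_{x_2}^{x_1}(|q|^2-1)\,dx\Big)\longrightarrow e^{i\Theta(s_1)-i\Theta(s_2)}\ne1 .
\]
Since $x_1-x_2\lesssim t^{1/3}$, we have $\big||q|-1\big|\gtrsim t^{-1/3}$ somewhere on this interval. On the same interval $|\qs|=1+\cO(t^{-\infty})$, which proves (b).

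(c) Here $|\eta|\le1-\ep^2$, so $K=0$. All errors in \eqref{red} and \eqref{out} are then $\cO(t^{-\infty})$.

(d) The first claim follows from \eqref{red}. For $x+t\le-t^{1/3+\delta}$, either $K=0$ or $d(1)=1$. For $x+t\ge t^{1/3+\delta}$ we have $d(1)=\min(1,u_0)\gtrsim t^{-1/3+\delta/2}$, so $K(1)=\cO(t^{-\delta/4})$. In both cases \eqref{red} and \eqref{out} give the second claim.
\end{proof}

By (a) and Proposition \ref{propsol}(c), if $q_+\ne-q_-$ then for each fixed $s\ne0$
\[
\lim_{t\to\infty}q\big(-t-(3t/2)^{1/3}s,\ t\big)=q_-e^{i\Theta(s)} .
\]
The limit depends on the initial data only through $q_\pm$. So when $q_+\ne\pm q_-$, solitons and decaying radiation do not exhaust the solution: the whole rotation from $q_-$ to $q_+$ is carried by the Painlev\'e front.

\begin{thebibliography}{99}

\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, {\em Ann. Math.} 137 (1993), 295--368.

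\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, {\em Int. Math. Res. Pap.} (2006), Art. ID 48673.

\bibitem{DM} M. Dieng, K. T.-R. McLaughlin, P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, {\em Fields Inst. Commun.} 83 (2019), 253--291.

\bibitem{BJM} M. Borghese, R. Jenkins, K. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, {\em Ann. Inst. H. Poincar\'e C} 35 (2018), 887--920.

\bibitem{CJ} S. Cuccagna, R. Jenkins, On the asymptotic stability of $N$-soliton solutions of the defocusing nonlinear Schr\"odinger equation, {\em Commun. Math. Phys.} 343 (2016), 921--969.

\bibitem{JLPS} R. Jenkins, J. Liu, P. Perry, C. Sulem, Soliton resolution for the derivative nonlinear Schr\"odinger equation, {\em Commun. Math. Phys.} 363 (2018), 1003--1049.

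\bibitem{Kam} S. Kamvissis, Long time behavior for the focusing nonlinear Schr\"odinger equation with real spectral singularities, {\em Commun. Math. Phys.} 180 (1996), 325--341.

\bibitem{WF} Z. Wang, E. Fan, The defocusing NLS equation with nonzero background: Painlev\'e asymptotics in two transition regions, arXiv:2211.03914.

\bibitem{ZGLL} H. Zhang, X. Geng, R. Li, H. Liu, Painlev\'e-type asymptotics for the defocusing Manakov system with nonzero boundary conditions, arXiv:2603.18430.

\bibitem{LF} S. Lin, E. Fan, Painlev\'e transcendents in the defocusing Hirota equation with non-zero boundary conditions, arXiv:2611.25308.

\bibitem{KN} D. J. Kaup, A. C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, {\em J. Math. Phys.} 19 (1978), 798--801.

\bibitem{KI} T. Kawata, H. Inoue, Exact solutions of the derivative nonlinear Schr\"odinger equation under the nonvanishing conditions, {\em J. Phys. Soc. Jpn.} 44 (1978), 1968--1976.

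\bibitem{CL} X. J. Chen, W. K. Lam, Inverse scattering transform for the derivative nonlinear Schr\"odinger equation with nonvanishing boundary conditions, {\em Phys. Rev. E} 69 (2004), 066604.

\bibitem{ZY} G. Zhang, Z. Yan, Inverse scattering transforms and $N$-double-pole solutions for the derivative NLS equation with zero/non-zero boundary conditions, arXiv:1812.02387.

\bibitem{KBHP} C. F. Kennel, B. Buti, T. Hada, R. Pellat, Nonlinear, dispersive, elliptically polarized Alfv\'en waves, {\em Phys. Fluids} 31 (1988), 1949--1961.

\bibitem{Kch} A. M. Kamchatnov, Evolution of initial discontinuities in the DNLS equation theory, arXiv:1710.05159.

\bibitem{YCF} Y. Yang, Q. Cheng, E. Fan, Long time asymptotic behavior for the derivative Schr\"odinger equation with nonzero boundary conditions, arXiv:2012.15496.

\bibitem{YF} Y. Yang, E. Fan, Long-time asymptotic behavior for the derivative Schr\"odinger equation with finite density type initial data, {\em Chin. Ann. Math. Ser. B} 43 (2022), 893--948.

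\bibitem{TF} M. Tsutsumi, I. Fukuda, On solutions of the derivative nonlinear Schr\"odinger equation. Existence and uniqueness theorem, {\em Funkcial. Ekvac.} 23 (1980), 259--277.

\bibitem{Tin} Phan Van Tin, On the Cauchy problem for a derivative nonlinear Schr\"odinger equation with nonvanishing boundary conditions, arXiv:2101.09019.

\bibitem{MT} L. Molinet, T. Tanaka, Local well-posedness for the derivative nonlinear Schr\"odinger equation with nonvanishing boundary conditions, arXiv:2505.20883.

\bibitem{Craig} W. Craig, The trace formula for Schr\"odinger operators on the line, {\em Commun. Math. Phys.} 126 (1989), 379--407.

\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev, V. Yu. Novokshenov, {\em Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Amer. Math. Soc., 2006.

\bibitem{BBDI} J. Baik, R. Buckingham, J. DiFranco, A. Its, Total integrals of global solutions to Painlev\'e II, {\em Nonlinearity} 22 (2009), 1021--1061.

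\bibitem{CFU} C. Chester, B. Friedman, F. Ursell, An extension of the method of steepest descents, {\em Proc. Cambridge Philos. Soc.} 53 (1957), 599--611.

\end{thebibliography}
\end{document}
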